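\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\NN{{\cal N}}
\def\GG{{\cal G}}
\def\QQ{{\cal Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\sh}{\mathop{\rm sh}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Wrapped Fivebranes and 3D Seiberg Duality\\
for the Domain Walls of $\NN=1$ SYM of Types $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study an $\NN=3$ Chern--Simons quiver associated with $n$ M5-branes on $S^3/\Gamma$, and propose that it describes the $n$-wall of four-dimensional $\NN=1$ SYM with the McKay dual gauge group $G$. For all $G$ of type $D$ or $E$ and all $n$, we evaluate its three-sphere matrix integral exactly, with arbitrary Wilson loops at the outer nodes. The answer is a finite sum over multiplicity-free representations of $\Gamma$. It vanishes when $n$ exceeds the Coxeter number $h$, obeys a Seiberg duality $n\leftrightarrow h-n$, and reproduces the four-dimensional count of wall states. For $G=Spin(N)$ it equals the partition function of the orthogonal Chern--Simons theories of Delmastro and Gomis. For $E_6$, $E_7$ and $E_8$ it gives a prediction for every wall. The data of the fourth wall of $E_8$ match an exotic fermionic topological order of near-group type. The matrix model statements are proved. The identification with the walls is a conjecture which they test.
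\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of what is known about the domain walls of four-dimensional $\NN=1$ super-Yang--Mills (SYM) theory was first learned from branes. With a simply connected gauge group $G$ the theory has $h$ vacua, where $h$ is the dual Coxeter number, and an $n$-wall connects vacua that are $n$ steps apart. For $G=SU(N)$, Acharya and Vafa (AV) found a $U(n)$ Chern--Simons (CS) theory of level $N$ on the wall \cite{AV}. Armoni, Giveon, Isra\"el and Niarchos \cite{AGIN} argued that this theory breaks supersymmetry for $n>N$, by the $s$-rule, and that it is otherwise Seiberg dual to a $U(N-n)$ theory.

The $SU(N)$ case is now well understood \cite{KWY2,HS,BGKS}. Delmastro and Gomis \cite{DG} proposed explicit topological field theories (TQFTs) for all walls of $Sp(N)$, $Spin(N)$ and $G_2$, and for the minimal wall of any group. For the classical groups, $n\leftrightarrow h-n$ is then a known level-rank duality. For general $G$ they conjectured that the wall carries the infrared phase of three-dimensional $\NN=1$ SYM at level $h/2-n$, which is itself strongly coupled. Cox \cite{Cox} found the symmetry quantum numbers of the semiclassical walls for all groups, and put forward a TQFT for $E_6$ on that basis. We know of no solvable worldvolume theory for the general wall of an $E$-type group. Is there one, and does it know about the number $h$?

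In this work we propose such a theory and solve its matrix model. Let the Dynkin diagram of $G$ have arms of lengths $p_1,p_2,p_3$, counting the central node. The theory, denoted $\QQ_n$, is the $\NN=3$ quiver
\beq
\label{quiver}
U(n)_1\times U(n)_{p_1}\times U(n)_{p_2}\times U(n)_{p_3}~,
\eeq
in which the first node is joined to each of the others by the S-duality wall $T[U(n)]$ of \cite{GW}. Let $\Gamma\subset SU(2)$ be the McKay dual of $G$. Our main result is that the three-sphere partition function, with a product $f$ of Wilson loops inserted, is
\beq
\label{main}
Z_n[f]\doteq\sum_{\dim S=n} w_S\,T_S\,f(S)~,\qquad
w_S=\prod_{\rho\in S,\ \rho'\notin S}\tau(\rho^*\otimes\rho')^{-1/2}~,\qquad
T_S=\prod_{\rho\in S}T_\rho~.
\eeq
The sum is over sets $S$ of \emph{distinct} irreducible representations of $\Gamma$ whose dimensions add up to $n$. The positive numbers $\tau$ and the phases $T_\rho$ are given in subsection \ref{data}. The symbol $\doteq$ means equality up to a phase that is independent of $f$.

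The dimensions of all the irreducible representations add up to $h$. Hence \eqref{main} contains both the $s$-rule $n\leqslant h$ and the duality $n\leftrightarrow h-n$, which replaces $S$ by its complement. Neither is visible in \eqref{quiver}. For levels $(1;2,3,5)$, for example, the matrix integral is a pure phase at $n=30$ and vanishes for every larger rank.

Given the standard localization rules, we prove \eqref{main} and these consequences. We do not prove that $\QQ_n$ is gapped, that the duality extends to all observables, or that $\QQ_n$ lives on the wall. These are conjectures, for which \eqref{main} supplies exact tests.

Section \ref{sec:branes} introduces the quiver and its matrix model, and section \ref{sec:solution} derives \eqref{main}. Section \ref{sec:walls} compares the result with four-dimensional physics and extracts predictions for the exceptional groups. Open problems are collected in section \ref{sec:concl}.

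\section{$\NN=3$ Chern--Simons Quivers from Branes}
\label{sec:branes}

\subsection{The wrapped fivebranes}

The confining vacua of SYM with a simply laced group are described by M-theory on a $G_2$ manifold with topology $\R^4\times S^3/\Gamma$ \cite{Acharya,AMV}. An $n$-wall is a stack of $n$ M5-branes on $S^3/\Gamma$ \cite{Acharya,AV}. For types $D$ and $E$,
\beq
\label{Gamma}
\Gamma=\langle\, x_1,x_2,x_3~|~x_1^{p_1}=x_2^{p_2}=x_3^{p_3}=x_1x_2x_3\,\rangle~.
\eeq
We call the common value $x_0$. It is the element $-1$ of $SU(2)$. With
\beq
P=p_1p_2p_3~,\qquad \chi=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}-1~,
\eeq
the possibilities are
\beq
\begin{array}{c|cccc}
G & Spin(2m+4),\ m\geqslant2 & E_6 & E_7 & E_8\\ \hline
(p_1,p_2,p_3) & (2,2,m) & (2,3,3) & (2,3,4) & (2,3,5)\\
1/\chi & m & 6 & 12 & 30\\
h & 2m+2 & 12 & 18 & 30
\end{array}
\eeq
The rank of $G$ is $r=p_1+p_2+p_3-2$. By the McKay correspondence \cite{McKay}, $\Gamma$ has $r+1$ irreducible representations $\rho$. Their dimensions $d_\rho$ are the comarks of the affine Dynkin diagram, so $\sum_\rho d_\rho=h$.

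Up to orientation, $S^3/\Gamma$ is obtained by surgery on an unknot with framing $1$ and three of its meridians with framings $p_a$. The usual dictionary assigns a CS node to each circle and a copy of $T[U(n)]$ to each linking \cite{GGP}, which gives \eqref{quiver}. Closely related $\NN=3$ gaugings were studied in \cite{ATT,CHM} in connection with supersymmetry enhancement.

The wrapped branes preserve only $\NN=1$ supersymmetry \cite{AV,ESW}. For $SU(N)$, the AV theory differs from the $\NN=3$ theory in the masses of adjoint multiplets, and the two have the same infrared TQFT once the free center-of-mass multiplet is dropped \cite{AGIN}. Our proposal is that the same is true for every $\Gamma$. The calculations below do not use this assumption.

\subsection{Getting the matrix model}

Write $\sh(\sigma)=\prod_{j<l}2\sinh\pi(\sigma_j-\sigma_l)$. The localization rules for $\NN=3$ vector multiplets \cite{KWY1} and for $T[U(n)]$ \cite{TUN} give
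\beq
\label{loc}
Z_n[f]=\int\frac{d^n\sigma}{n!}\,\sh(\sigma)^2e^{i\pi\sigma^2}
\prod_{a=1}^3\left[\int\frac{d^ns_a}{n!}\,\sh(s_a)^2e^{i\pi p_as_a^2}\,
\frac{\det_{j,l}e^{-2\pi i\sigma_js_{a,l}}}{\sh(\sigma)\sh(s_a)}\right]f~.
\eeq
Here $f$ is a Laurent polynomial in three sets of $n$ variables, symmetric in each set, and it is evaluated at $-e^{2\pi s_{a,j}}$. The sign is a convention. Such polynomials represent all products of supersymmetric Wilson loops of the outer nodes. The Fresnel integrals over $s_a$ are done first. The remaining oscillatory integral is defined by rotating each $\sigma_j$ to $e^{-i\epsilon}\R$, where it converges absolutely.

Let $\Delta(X)=\prod_{j<l}(X_j-X_l)$, and define for $k\in\Z_{p_a}$
\beq
z=e^{2\pi\sigma}~,\qquad X_{a,k}(\sigma)=e^{2\pi(\sigma+ik)/p_a}~,\qquad g_a(k)=(-1)^ke^{-i\pi k^2/p_a}~.
\eeq
By antisymmetry, each determinant in \eqref{loc} can be replaced by $n!$ times its diagonal term. Expand $f\prod_a\Delta$ in monomials and put $c=(n-1)/2$. A variable that appears with exponent $\ell$ contributes
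\beq
(-1)^\ell\int ds\,e^{i\pi p_as^2-2\pi i\sigma s+2\pi(\ell-c)s}
=(-1)^\ell\sqrt{i/p_a}\;e^{-i\pi(\sigma+i\ell-ic)^2/p_a}~.
\eeq
Now shift all the $\sigma_j$ by $ic$. No poles are crossed, since they depend only on differences, and $e^{i\pi\sigma^2}/\sh(\sigma)$ becomes $e^{i\pi\sigma^2}/\Delta(z)$ up to a phase. The $\ell$-dependence that remains is that of a Gauss sum,
\beq
\label{gauss}
\sum_kg_a(k)X_{a,k}^\ell=(-1)^\ell e^{i\pi\ell^2/p_a}\,e^{2\pi\ell\sigma/p_a}\sum_kg_a(k)~,\qquad
\Big|\sum_kg_a(k)\Big|=\sqrt{p_a}~.
\eeq
We can therefore resum the monomials and obtain
\beq
\label{gas}
Z_n[f]\doteq\frac1{n!\,P^n}\int_{C^n}d^n\sigma\,e^{-i\pi\chi\sigma^2}
\sum_{\{k_{a,j}\}}\prod_{a,j}g_a(k_{a,j})\;
\frac{\Delta(X_1)\Delta(X_2)\Delta(X_3)}{\Delta(z)}\,f(X_1,X_2,X_3)~,
\eeq
where $X_a$ is the list of the $n$ numbers $X_{a,k_{a,j}}(\sigma_j)$. We use the freedom of a common shift to take $C=e^{-i\epsilon}\R-i/4$.

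For $f=1$ the integrand can also be written as $e^{-i\pi\chi\sigma^2}\prod_a\sh(\sigma/p_a)/\sh(\sigma)$. This is the matrix model of CS theory on a Seifert manifold \cite{LR}, at a special value of its coupling. If one sets $p_3=1$ the denominator cancels, and a Gaussian integration gives the partition function of the $\NN=3$ $U(n)$ theory at level $N=p_1+p_2$. This is the case treated in \cite{AGIN,KWY2}. For types $D$ and $E$ the poles of the denominator are essential.

\subsection{The data of the flat connections}
\label{data}

We can now define the ingredients of \eqref{main}. The number $f(S)$ is the value of $f$ on the eigenvalues of $x_1,x_2,x_3$ in $\bigoplus_{\rho\in S}\rho$. For a representation $V$ without invariant vectors, set
\beq
\label{tau}
\tau(V)=\frac{\prod_{a=1}^3 p_a^{-\dim V^{x_a}}\,{\det}'_V(1-x_a)}{{\det}'_V(1-x_0)}~,
\eeq
where $V^{x}$ is the subspace fixed by $x$ and the prime omits zero eigenvalues. This function is multiplicative under direct sums.

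In an irreducible $\rho$ we have $x_0=e^{2\pi\sigma_\rho}$ with $\sigma_\rho\in\{0,i/2\}$. The eigenvalues of $x_a$ are then of the form $X_{a,k}(\sigma_\rho)$. If $\nu^\rho_{a,k}$ are their multiplicities, set
\beq
\label{T}
T_\rho=e^{-i\pi\chi d_\rho\sigma_\rho^2}\prod_{a,k}g_a(k)^{\nu^\rho_{a,k}}~.
\eeq
These expressions have the form of a Reidemeister torsion and an exponentiated CS invariant. The idea that such invariants of a Seifert manifold encode a TQFT is due to \cite{CGK}, and was extended to higher rank in \cite{BSW}. We will not assume that dictionary.

The values for type $E$ are listed in table \ref{tab}. For type $D$ there are four characters: the trivial one, $\varepsilon$ with $x_3=1$, and $\kappa_\pm$ with $x_3=-1$. There are also doublets $\rho_j$, $0<j<m$, in which $x_3$ has eigenvalues $e^{\pm i\pi j/m}$. With $y_j=2\cos(\pi j/m)$,
\begin{align}
\label{Dtau}
&\tau(\varepsilon)=4/m~, && \tau(\kappa_\pm)=2~, && \tau(\rho_j)=2-y_j~,\\
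\label{DT}
&T_\varepsilon=-1~, && T_{\kappa_\pm}=ie^{i\pi m/4}~, && T_{\rho_j}=-(-1)^je^{-i\pi j^2/2m}~.
\end{align}
It follows that $\tau(\kappa_\pm\otimes\rho_j)=2+y_j$ and $\tau(\rho_j\otimes\rho_l)=(y_j-y_l)^2$ for $j\neq l$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
$\begin{array}{c|ccccc}
E_6&1&1',1''&2&2',2''&3\\ \hline
\tau&&\frac32&\frac12&2&2\\
t&0&8&1&17&4\\
u&\frac13&\frac13&\frac16&\frac16&\frac18
\end{array}
\qquad
\begin{array}{c|cccccccc}
E_7&1&1'&2&2'&2''&3&3'&4\\ \hline
\tau&&\frac43&1-\frac1{\sqrt2}&1+\frac1{\sqrt2}&\frac32&1&2&2\\
t&0&12&1&25&28&4&40&10\\
u&\frac12&\frac12&\frac14&\frac14&\frac16&\frac18&\frac18&\frac1{12}
\end{array}$

\bigskip
$\begin{array}{c|ccccccccc}
E_8&1&2&2'&3&3'&4&4'&5&6\\ \hline
\tau&&\frac1{2\varphi^2}&\frac{\varphi^2}2&\frac2{\sqrt5\varphi}&\frac{2\varphi}{\sqrt5}&1&\frac53&\frac32&2\\
t&0&1&49&4&76&10&100&20&35\\
u&1&\frac\varphi{\sqrt5}&\frac1{\sqrt5\varphi}&\frac\varphi{2\sqrt5}&\frac1{2\sqrt5\varphi}&\frac16&\frac1{10}&\frac1{12}&\frac1{20}
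\end{array}$
\caption{\it Irreducible representations of $\Gamma$, labelled by dimension. The unprimed ones are symmetric powers of the doublet in which $x_a$ has eigenvalues $e^{\pm i\pi/p_a}$. For $E_7$, $2'=1'\otimes2$. Here $T_\rho=e^{-2\pi it/|\Gamma|}$ with $|\Gamma|=4/\chi$, and $\varphi=(1+\sqrt5)/2$. The numbers $u$ are derived in subsection \ref{weights}.}
\label{tab}
\end{table}

\section{Exact Solution of the Matrix Model}
\label{sec:solution}

A one-dimensional integral of the type \eqref{gas} can be evaluated by writing its integrand as a difference between two parallel contours \cite{Mordell}. We will do the same for all $n$ at once, with the difference replaced by a ratio in a nilpotent group.

\subsection{Currents}

The root system of $G$ is known to govern this matrix model at large $n$ \cite{BE}. At finite $n$ it appears through twisted vertex operators \cite{Lepowsky}, of the kind used for orbifold spheres in \cite{MST}. We derive the few properties that we need.

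A \emph{charge} of degree $d\geqslant1$ is a collection $\beta=(d;\nu_{a,k})$ of non-negative integers with $\sum_k\nu_{a,k}=d$ for each $a$. Define
\begin{align}
(\beta,\beta')&=\sum_{a,k}\nu_{a,k}\nu'_{a,k}-dd'~,\\
\label{F}
F_{\beta\beta'}(\sigma,\sigma')&=(z-z')^{-dd'}\prod_{a,k,k'}\big(X_{a,k}(\sigma)-X_{a,k'}(\sigma')\big)^{\nu_{a,k}\nu'_{a,k'}}~.
\end{align}
The function $F$ is symmetric under $(\beta,\sigma)\leftrightarrow(\beta',\sigma')$ and multiplicative in each charge. Its only singularities are at $z=z'$, and its order at $\sigma=\sigma'$ is $(\beta,\beta')$. We introduce symbols $E_\beta(\sigma)$ with correlators
\beq
\big\langle E_{\beta_1}(\sigma_1)\cdots E_{\beta_q}(\sigma_q)\big\rangle
=f\,\prod_{j<l}F_{\beta_j\beta_l}(\sigma_j,\sigma_l)
\eeq
when the degrees add up to $n$, and zero otherwise. The arguments of $f$ are the $X_{a,k}(\sigma_j)$, with the multiplicities given by $\beta_j$. Operator identities are always meant inside these correlators, so all exponential series terminate.

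The norm $(\beta,\beta)$ is even, and it is at least $\chi d^2>0$ by the Cauchy--Schwarz inequality. Call $\beta$ a \emph{root} if its norm is $2$. All $P$ charges of degree one are roots. For two roots, $(\beta+\beta',\beta+\beta')\geqslant2$ gives $(\beta,\beta')\geqslant-1$, with equality exactly when $\beta+\beta'$ is a root. The poles are therefore simple, and we define
\beq
\label{bracket}
[E_\beta,E_{\beta'}](\sigma')=2\pi i\mathop{\rm Res}_{\sigma=\sigma'}F_{\beta\beta'}(\sigma,\sigma')\;E_{\beta+\beta'}(\sigma')~.
\eeq
The residue theorem for three insertions gives the Jacobi identity. Thus the \emph{currents} $Y=\sum_\beta y_\beta(\sigma)E_\beta$, summed over roots, form a graded nilpotent Lie algebra under the pointwise bracket.

For an oriented contour $L$ write $Y_L=\int_Ld\sigma\sum_\beta y_\beta(\sigma)E_\beta(\sigma)$. In a product of such integrals, a factor written further to the left is displaced slightly to the right of the direction of travel. On a counterclockwise circle it is the outer one. Two facts follow from \eqref{bracket}.

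$(i)$ We have $Y_LY'_L-Y'_LY_L=[Y,Y']_L$. If we set $U_L=\exp Y_L$ for $U=\exp Y$, the Baker--Campbell--Hausdorff formula gives $(UU')_L=U_LU'_L$.

$(ii)$ Since $[Y,Y]=0$, two insertions of the same current have no pole at $\sigma=\sigma'$. The contour in $\exp Y_L$ can therefore be deformed like that of a single integral. This holds inside an open strip of height $i$, and on the whole cylinder $\sigma\sim\sigma+i$ if the insertion $Y(\sigma)$ is periodic.

We also need two automorphisms, $DE_\beta=\xi_\beta E_\beta$ and $\GG E_\beta=\GG_\beta E_\beta$, where
\beq
\xi_\beta(\sigma)=z^{-d}\prod_{a,k}X_{a,k}^{\nu_{a,k}}~,\qquad
\GG_\beta(\sigma)=e^{-i\pi\chi d\sigma^2}\prod_{a,k}g_a(k)^{\nu_{a,k}}~.
\eeq
Note that $\xi_\beta$ is $e^{2\pi\chi d\sigma}$ times a constant phase. Let $\gamma$ act on charges by $k\to k+1$. Using $g_a(k-1)/g_a(k)=-e^{i\pi(2k-1)/p_a}$ one finds
\beq
\label{shift}
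E_\beta(\sigma+i)=E_{\gamma\beta}(\sigma)~,\quad
\xi_\beta(\sigma+i)=\xi_{\gamma\beta}(\sigma)~,\quad
\GG_\beta(\sigma+i)=\xi_{\gamma\beta}(\sigma)\,\GG_{\gamma\beta}(\sigma)~.
\eeq
In this notation \eqref{gas} becomes
\beq
\label{Zexp}
Z_n[f]\doteq\big\langle\exp(\GG J)_C\big\rangle~,\qquad J=\frac1P\sum_{\deg\beta=1}E_\beta~.
\eeq

\subsection{Resonances}

A \emph{resonance} is a root $\beta$ together with a point $\sigma$, between $C$ and $C+i$, at which $\xi_\beta(\sigma)=1$. We claim that the resonances are in one-to-one correspondence with the irreducible representations of $\Gamma$. The underlying relation between eigenvalue multiplicities and roots is familiar from the Deligne--Simpson problem \cite{CB}.

To $\rho$ we attach the charge $\beta_\rho=(d_\rho;\nu^\rho_{a,k})$. The determinant of $x_1x_2x_3=x_0$ gives $\xi_{\beta_\rho}(\sigma_\rho)=1$. For a representation $V$ of $\Gamma/\{\pm1\}$, the Euler characteristic of $S^2/\Gamma$ with coefficients in $V$ is
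\beq
\sum_a\dim V^{x_a}-\dim V=2\dim V^\Gamma~.
\eeq
Taking $V=\rho^*\otimes\rho'$ we learn that
\beq
\label{orth}
(\beta_\rho,\beta_{\rho'})=2\delta_{\rho\rho'}\qquad\text{if}\quad\sigma_\rho=\sigma_{\rho'}~.
\eeq
This produces $r+1$ distinct resonances.

To see that there are no others, we count. The solutions of $\xi_\beta=1$ lie on the imaginary axis with density $\chi d$. By \eqref{shift}, the number of resonances in one period is then $\chi\sum_\beta\deg\beta$. The charges lie in the root lattice of $G$: the central simple root is $\alpha_0=(1;\delta_{k,0})$, and the simple root $\alpha_{a,k}$, for $0<k<p_a$, moves one unit from $\nu_{a,k-1}$ to $\nu_{a,k}$. The degree is the pairing with the central fundamental weight $\varpi$, and
\beq
\chi\varpi=(1;1/p_a)=\alpha_0+\sum_{a,k}(1-k/p_a)\,\alpha_{a,k}~.
\eeq
The sum of all positive roots has inner product $2$ with each simple root. Hence the number of resonances is at most $2+\sum_a(p_a-1)=r+1$, which proves the claim.

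Finally, factor $\xi_\beta^{d'}$ out of \eqref{F}. As $\sigma'\to\sigma$, each vanishing factor $1-X'_a/X_a$ behaves as $(1-z'/z)/p_a$. Comparing with \eqref{tau} and using \eqref{orth},
\beq
\label{Ftau}
F_{\beta_\rho\beta_{\rho'}}(\sigma_\rho,\sigma_{\rho'})=
\begin{cases}\tau(\rho^*\otimes\rho')&\rho\neq\rho'~,\\ 0&\rho=\rho'~.\end{cases}
\eeq
The second line will be the origin of the $s$-rule.

\subsection{Closing the contour}

Consider the equation
\beq
\label{U}
(DU)^{-1}\,U=\exp J
\eeq
for $U=\exp Y$. In degree $d$ it expresses $(1-D)Y_d$ through $J$ and brackets of lower components. It therefore has a unique meromorphic solution. The insertion $Y(\sigma)$ is periodic, its coefficients grow at most exponentially, and in our strip they have poles only at the resonant points $\sigma_*=0,\,i/2$.

By \eqref{shift}, inserting $\GG Y$ just below $C+i$ is the same as inserting $D\GG Y$ just below $C$. Applying $\GG$ to \eqref{U} and using $(i)$, we get
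\beq
\exp(\GG J)_C=\exp\big[-(\GG Y)_{C+i-i0}\big]\,\exp\big[(\GG Y)_{C+i0}\big]~.
\eeq
Both contours now lie inside the strip, and the Gaussian in $\GG$ allows us to join them at infinity. By $(ii)$ they shrink to small counterclockwise circles $c_*$ around the two points $\sigma_*$:
\beq
\label{circles}
\exp(\GG J)_C=\prod_{\sigma_*}(\GG U)_{c_*}~.
\eeq

Near $\sigma_*$ we can write
\beq
\label{normal}
\exp J=(DH)^{-1}\,\exp(b)\,H~,\qquad b=\sum_{\rho:\ \sigma_\rho=\sigma_*}b_\rho(\sigma)E_{\beta_\rho}~,
\eeq
with $b$ and $H=\exp(H_1+H_2+\dots)$ both holomorphic. Indeed, in degree $d$ the equation fixes $(1-D)H_d+b_d$ in terms of lower degrees. We assign the resonant components to $b_d$ and the rest to $H_d$.

The terms of $b$ commute, by \eqref{orth}. Uniqueness of the solution of \eqref{U} then gives $U=\exp\big[(1-D)^{-1}b\big]\,H$. In \eqref{circles} the factor $\GG H$ sits on the inner circle, which encloses no singularity, so it contributes $1$. The other factor has simple poles, since $1-\xi_{\beta_\rho}\simeq-2\pi\chi d_\rho(\sigma-\sigma_\rho)$. Noting that $\GG_{\beta_\rho}(\sigma_\rho)=T_\rho$, we find
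\beq
\label{soliton}
\exp(\GG J)_C=\exp\sum_\rho(-i)^{d_\rho}u_\rho T_\rho\,E_{\beta_\rho}(\sigma_\rho)~,\qquad
u_\rho=\frac{i^{d_\rho-1}\,b_\rho(\sigma_\rho)}{\chi d_\rho}~.
\eeq
Together with \eqref{Zexp} and \eqref{Ftau} this gives
\beq
\label{almost}
Z_n[f]\doteq\sum_{\dim S=n}u_S\,T_S\,f(S)~,\qquad
u_S=\prod_{\rho\in S}u_\rho\prod_{\{\rho,\rho'\}\subset S}\tau(\rho^*\otimes\rho')~.
\eeq
The $r+1$ constants $u_\rho$ do not depend on $n$ or $f$. Eq.~\eqref{main} follows once we show that
\beq
\label{key}
u_\rho=\tau(V_\rho)^{-1/2}~,\qquad V_\rho=\rho^*\otimes\bigoplus_{\rho'\neq\rho}\rho'~.
\eeq

\subsection{Fixing the weights}
\label{weights}

\subsubsection*{Dimensions one and two}

For $d_\rho=1$, eq.~\eqref{normal} gives $b_\rho=1/P$, so $u_\rho=1/(\chi P)$.

For $d_\rho=2$, the condition $(\beta_\rho,\beta_\rho)=2$ forces each $x_a$ to have distinct eigenvalues $X'_a,X''_a$. The root splits in four ways as $\beta'+\beta''$, with $\xi'\xi''=1$ and
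\beq
[E_{\beta'},E_{\beta''}]=iz^{-1}\prod_a(X'_a-X''_a)\,E_{\beta_\rho}~.
\eeq
Neither summand is resonant, because it is not orthogonal to $\beta_\rho$. So $b_\rho$ is the $\beta_\rho$ component of $\frac12[DH_1,H_1]$, in which we may put $H_1=(1-D)^{-1}J$. This gives
\beq
u_\rho=-\frac1{4\chi P^2}\sum_{\rm splittings}\frac{\prod_a(X'_a-X''_a)}{z}\,\frac{1+\xi'}{1-\xi'}~.
\eeq
For one splitting choose angles with $X'_a/X''_a=e^{2i\theta_a}$ and $\xi'=e^{i(\theta_1+\theta_2+\theta_3)}$. The other splittings reverse the signs of $\theta_2$ and $\theta_3$. Since $p_1=2$ we have $\cos\theta_1=0$, and
\begin{align}
u_\rho&=-\frac{2\prod_a\sin\theta_a}{\chi P^2}\sum_{\eta_2,\eta_3=\pm}\eta_2\eta_3\cot\frac{\theta_1+\eta_2\theta_2+\eta_3\theta_3}2\nonumber\\
&=\frac8{\chi P^2}\,\frac{\sin^2\theta_2\,\sin^2\theta_3}{\sin^2\theta_2+\sin^2\theta_3-1}~.
\end{align}
This accounts for the entries of table \ref{tab} with $d_\rho\leqslant2$. For type $D$ we obtain $u=1/4$ for the characters and $u=1/(2m)$ for the doublets.

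\subsubsection*{A sum rule}

For the remaining representations we evaluate $\prod_{\sigma_*}U_{c_*}$, without the factor $\GG$, in two ways. The local calculation gives \eqref{soliton} with $T_\rho$ replaced by $1$. On the other hand $Y$ is periodic, so we can expand the circles to $L_+-L_-$, where $L_\pm$ wind upwards around the cylinder at ${\rm Re}\,\sigma=\pm1$. On $L_+$ all $|\xi_\beta|>1$, and on $L_-$ all $|\xi_\beta|<1$. Iterating \eqref{U} then gives convergent products,
\beq
U=\cdots e^{-D^{-2}J}e^{-D^{-1}J}\quad\text{on }L_+~,\qquad
U^{-1}=e^{-J}e^{-DJ}e^{-D^2J}\cdots\quad\text{on }L_-~.
\eeq
Thus $U_{L_+}U_{L_-}^{-1}$ is a product of factors $\exp(-D^{-\lambda}J)$ over all $\lambda\in\Z$, with larger $\lambda$ placed at larger $|z|$.

Denote the variables of the $j$-th insertion by $X_{a}^{(j)}$, with $(X_a^{(j)})^{p_a}=z_j$, and let $\xi_j=X_1^{(j)}X_2^{(j)}X_3^{(j)}/z_j$. The integral of $-D^{-\lambda}J$ extracts $-i$ times the coefficient of the monomial $\xi_j^\lambda$. Equating the two evaluations,
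\beq
\label{sumrule}
\sum_{\dim S=n}u_Sf(S)=\sum_{\lambda_1\geqslant\dots\geqslant\lambda_n}\frac1{N_\lambda}\,
\big[\xi_1^{\lambda_1}\cdots\xi_n^{\lambda_n}\big]\;
f\prod_{j<l}\xi_j\,\frac{\prod_a\big(1-X_a^{(l)}/X_a^{(j)}\big)}{1-z_l/z_j}~.
\eeq
The square bracket takes a coefficient in the expansion for $|z_1|>\dots>|z_n|$, and $N_\lambda$ is the number of permutations that fix $\lambda$.

Every element of $\Gamma$ is conjugate to a power of some $x_a$. The eigenvalues of the $x_a$ therefore determine a representation, and the functions $f$ separate the sets $S$. The right side of \eqref{sumrule} is unchanged if the arguments $X_a$ of $f$ are multiplied by $\kappa(x_a)$ for a character $\kappa$. It follows that $u_{\kappa\otimes\rho}=u_\rho$.

For small $n$, only the leading monomial contributes to the right side. To see this, assign exponents $\lambda_j$ to any monomial according to its growth $e^{2\pi\chi\lambda_j\sigma_j}$, and let $\Lambda_q=\lambda_1+\dots+\lambda_q$. A factor $X_a^{(l)}/X_a^{(j)}$ or $z_l/z_j$ lowers the $\Lambda_q$ with $j\leqslant q<l$ and leaves the others fixed. It lowers them by at least $1/(\chi p_3)$, which is $2,3,6$ for $E_6,E_7,E_8$. A non-increasing sequence must satisfy $\Lambda_q\geqslant q\Lambda_n/n$.

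For $f=1$ the leading exponent is $(n-1,\dots,1,0)$, so $\Lambda_q$ can drop by at most $q(n-q)/2$. This excludes all other terms for $n\leqslant3,4,6$ respectively.

For $E_8$ we also use $f=\tr x_3=\sum_jX_3^{(j)}$, whose leading term is $X_3^{(1)}=\xi_1^6$. The allowed drop is now $q(n-q)/2+6(n-q)/n$. For $n=3,4$ this is less than $6$, except at $n=4$, $q=1$. That exception leads to $\lambda=(3,8,1,0)$, which is not ordered.

In all these cases the right side of \eqref{sumrule} equals $1$. We evaluate the left side in order of increasing $n$, grouping the sets $S$ by the dimensions of their members:
\beq
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|l|l}
G&f&\text{dimensions}&\text{equation}\\ \hline
E_6&1&3,\ 1{+}2,\ 1{+}1{+}1&u_3+\frac34+\frac18=1\\
E_7&1&3,\ 1{+}2&2u_3+\frac34=1\\
E_7&1&4,\ 1{+}3,\ 2{+}2,\ 1{+}1{+}2&u_4+\frac38+\frac13+\frac5{24}=1\\
E_8&1&3,\ 1{+}2&u_3+u_{3'}+\frac12=1\\
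E_8&\tr x_3&3,\ 1{+}2&\varphi u_3-\varphi^{-1}u_{3'}+\frac12=1\\
E_8&1&4,\ 1{+}3,\ 2{+}2&u_4+u_{4'}+\frac25+\frac13=1\\
E_8&\tr x_3&4,\ 1{+}3,\ 2{+}2&u_4-u_{4'}+\frac35+\frac13=1\\
E_8&1&5,\ 1{+}4,\ 2{+}3,\ 1{+}2{+}2&u_5+\frac13+\frac12+\frac1{12}=1\\
E_8&1&6,\ 1{+}5,\ 2{+}4,\ 3{+}3,\ 1{+}2{+}3&u_6+\frac18+\frac25+\frac18+\frac3{10}=1
\end{array}
\eeq
These equations determine the remaining entries $u$ of table \ref{tab}.

\subsubsection*{Comparison with the torsions}

It remains to compute $\tau(V_\rho)$. It is unchanged when $\rho$ is tensored with a character, so one representative of each orbit is enough.

For type $D$ we use \eqref{Dtau} and $\prod_j(2\cos\theta-y_j)=\sin m\theta/\sin\theta$, and find
\beq
\tau(V_1)=\frac{16}m\prod_j(2-y_j)=16~,\qquad
\tau(V_{\rho_j})=(4-y_j^2)^2\prod_{l\neq j}(y_j-y_l)^2=4m^2~.
\eeq
For type $E$ we list the multiplicities in $V_\rho$ of the non-trivial irreducible representations, in the order of table \ref{tab}:
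\beq
\begin{array}{cc|c|c}
G&\rho&V_\rho&\tau(V_\rho)\\ \hline
E_6&1&1,1,1,1,1,1&9\\
&2&1,1,2,2,2,2&36\\
&3&0,0,3,3,3,3&64\\
E_7&1&1,1,1,1,1,1,1&4\\
&2&1,2,2,1,1,2,3&16\\
&2''&0,1,1,2,2,2,3&36\\
&3&1,2,2,1,3,3,4&64\\
&4&0,3,3,2,2,2,7&144
\end{array}
\qquad
\begin{array}{cc|c|c}
G&\rho&V_\rho&\tau(V_\rho)\\ \hline
E_8&1&1,1,1,1,1,1,1,1&1\\
&2&2,1,1,1,2,2,2,3&5\varphi^{-2}\\
&2'&1,2,1,1,2,2,2,3&5\varphi^{2}\\
&3&2,1,2,2,3,3,3,4&20\varphi^{-2}\\
&3'&1,2,2,2,3,3,3,4&20\varphi^{2}\\
&4&2,2,2,2,5,2,4,6&36\\
&4'&2,2,2,2,3,4,4,6&100\\
&5&2,2,3,3,5,3,5,7&144\\
&6&3,3,2,2,6,4,4,10&400
\end{array}
\eeq
In every case $\tau(V_\rho)=u_\rho^{-2}$. This establishes \eqref{key} and completes the proof of \eqref{main}.

\section{Quiver Dynamics and Domain Walls in 4D SYM}
\label{sec:walls}

No property of the four-dimensional theory entered the derivation of \eqref{main}. Each comparison in this section is therefore a test of the proposal.

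\subsection{The s-rule and the degeneracy of domain walls}

For $n>h$ there is no set $S$ of dimension $n$. The partition function then vanishes with any insertion $f$, which is the usual signal of supersymmetry breaking. For $n=h$ there is a single set, with $w_S=1$. The partition function is a pure phase and all the Wilson loops act as numbers. This is appropriate for a configuration that returns to the original vacuum.

For general $n$, call $f$ null if $Z_n[ff']=0$ for all $f'$. The coefficients $w_ST_S$ are non-zero and the functions $f'$ separate the sets $S$. So $f$ is null exactly when it vanishes on every $S$. The algebra ${\cal A}_n$ of Wilson loops modulo null elements is thus the algebra of functions on these sets, and
\beq
\sum_nq^n\dim{\cal A}_n=\prod_\rho\big(1+q^{d_\rho}\big)~.
\eeq
In four dimensions, the states of the $n$-wall on a torus are counted by the states of energy $n$ of $r+1$ fermionic oscillators whose frequencies are the comarks \cite{AV,DG}. The two counts agree for all $G$ and $n$, with $S$ as the set of occupied oscillators.

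\subsection{Seiberg duality}

Let $\overline\QQ_n$ be the parity conjugate quiver, in which all levels are reversed. Its matrix model is the complex conjugate of \eqref{loc}. The data in subsection \ref{data} are invariant under $\rho\to\rho^*$, so $\overline Z_n[f]$ is given by \eqref{main} with $T_S$ replaced by $T_S^{-1}$.

The complement $S^c$ of a set of dimension $n$ has dimension $h-n$. By definition $w_{S^c}=w_S$, and $T_ST_{S^c}$ is a phase independent of $S$. Therefore
\beq
\label{duality}
Z_n[f]\doteq\overline Z_{h-n}[\tilde f]~,\qquad 0\leqslant n\leqslant h~.
\eeq
To obtain $\tilde f$, write $f$ as a polynomial in the traces $\tr x_a^j$, $j\in\Z$, and substitute
\beq
\tr x_a^j~\longrightarrow~\sum_\rho\tr_\rho x_a^j-\tr x_a^j~.
\eeq
This is the duality of \cite{AGIN} for types $D$ and $E$, at the level of the three-sphere observables and with an explicit map of Wilson loops. It relates the rank $n$ to $12-n$, $18-n$ and $30-n$ for outer levels $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. In four dimensions it reflects the equivalence of an $n$-wall with an $(h-n)$-wall of opposite orientation.

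\subsection{Orthogonal groups}

For $G=Spin(N)$, ref.~\cite{DG} proposes an $O(n)$ CS theory of level $N-2-n$, with certain discrete couplings. Both this theory and $Spin(n)_{N-2-n}$ arise from $SO(n)_{N-2-n}$ by gauging a $\Z_2$ symmetry, which halves the modulus of the sphere partition function. So we should find that $|Z_n|\equiv|Z_n[1]|$ equals the modular matrix element $S_{00}$ of $Spin(n)_{N-2-n}$, where $N=2m+4$.

Sets that contain exactly one of $1$ and $\varepsilon$ cancel in pairs, because exchanging the two preserves $u_S$ and reverses the sign of $T_S$. Treat $\{1,\varepsilon\}$ as a doublet with $j=0$, and $\{\kappa_+,\kappa_-\}$ as a doublet with $j=m$. By \eqref{Dtau} and \eqref{DT}, the doublets $0\leqslant j\leqslant m$ interact through $(y_j-y_l)^2$. Their one-body weights define the following measure on even functions of $\theta$, where $y=2\cos\theta$:
\beq
\int d\mu\,\phi(\theta)=-\frac1{4m}\sum_{j\in\Z_{2m}}(-1)^je^{-i\pi j^2/2m}\,\phi(\pi j/m)~.
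\eeq
As in \eqref{gauss}, $\int d\mu\,\cos k\theta=\mu_0(-1)^ke^{i\pi k^2/2m}$, with $|\mu_0|=(8m)^{-1/2}$.

For $n=2\ell$ the set $S$ consists of $\ell$ doublets. By the Cauchy--Binet formula, \eqref{almost} is the Gram determinant of the monic polynomials $1,2\cos\theta,\dots,2\cos(\ell-1)\theta$ in $y$. For $n=2\ell+1$ the set also contains one of $\kappa_\pm$. This gives a factor of modulus $1/2$ and multiplies the measure by $2+y=4\cos^2(\theta/2)$, so the basis becomes $2\cos A\theta$ with half-integer $A$. Removing phases from the rows and columns, we obtain
\begin{align}
|Z_{2\ell}|&=\frac1{4(2m)^{\ell/2}}\,\Big|\det\Big(2\cos\frac{\pi AB}m\Big)\Big|~,&&A,B=0,1,\dots,\ell-1~,\\
|Z_{2\ell+1}|&=\frac1{2(2m)^{\ell/2}}\,\Big|\det\Big(2\sin\frac{\pi AB}m\Big)\Big|~,&&A,B=\tfrac12,\tfrac32,\dots,\ell-\tfrac12~.
\end{align}
The values of $A$ are the components of the Weyl vector of $so(n)$. These are the Kac--Peterson formulas \cite{KP} for $S_{00}$ at shifted level $2m=(N-2-n)+(n-2)$. A quiver of unitary groups thus reproduces the partition functions of the orthogonal theories of \cite{DG}, for every even $N\geqslant8$ and every wall.

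\subsection{Exceptional groups}

For the minimal wall $|Z_1|=(\chi P)^{-1/2}$. Since $\chi P$ is the order of the center of $G$, this agrees with the $G_{-1}$ CS theory proposed in \cite{DG}. For the other walls, \eqref{main} and table \ref{tab} give predictions. For instance,
\beq
|Z_2^{E_6}|=\frac{\sin\frac\pi8}{\sqrt3}~,\qquad
|Z_2^{E_7}|=\frac1{\sqrt{12}}~,\qquad
|Z_2^{E_8}|=\frac{2\sin\frac\pi5}{\sqrt5}~,\qquad
|Z_3^{E_8}|=\frac{2\sin\frac\pi5\,\sin\frac\pi8}{\sqrt5}~.
\eeq
The last two walls have two and four states. Their partition functions and degeneracies are those of the Fibonacci theory and of its product with $SO(3)_3$. We have not compared the $E_6$ results with the candidate of \cite{Cox}.

The fourth wall of $E_8$ is more unusual. Its five sets are
\beq
\label{four}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
S&\{1,3\}&\{1,3'\}&\{2,2'\}&\{4\}&\{4'\}\\ \hline
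w_S&\frac15&\frac15&\frac13&\frac16&\frac1{10}\\
\sum t&4&76&50&10&100
\end{array}
\eeq
and the sum \eqref{main} gives
\beq
\label{Z4}
|Z_4^{E_8}|=\frac12\Big(\frac1{\sqrt3}-\frac1{\sqrt5}\Big)=\frac1{\sqrt{30(4+\sqrt{15})}}~.
\eeq

This number has appeared in a different context. A search for fermionic topological orders \cite{CKSY} found new modular data with ten anyons, which were later realized inside the Drinfeld center of a near-group category of type $\Z_6+6$ \cite{RSZ}. With $\delta=3+\sqrt{15}$, the quantum dimensions are $1,\delta+1,\delta+2,\delta,\delta$, each occurring twice. Their squares add up to ${\cal D}^2=60(4+\sqrt{15})$. The sphere partition function of the spin TQFT is $\sqrt2/{\cal D}$, which is precisely \eqref{Z4}.

The individual weights match as well. By the list of simple objects in \cite{RSZ}, the Ramond sector has three lines of dimension $\delta+2$ and five of dimension $\delta$. They must form five orbits under fusion with the fermion, as the Neveu--Schwarz lines do. So one line of each dimension is fixed and the other six are paired. Now $(\delta+2)^2/{\cal D}^2=\frac16$ and $\delta^2/{\cal D}^2=\frac1{10}$. The pairs therefore carry total weights $\frac15,\frac15,\frac13$, and the fixed lines carry $\frac16,\frac1{10}$, exactly as in \eqref{four}. Moreover, fixed lines and pairs give torus states of opposite fermion parity. In \eqref{four} they correspond to the sets with one and with two occupied oscillators, respectively.

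We conjecture that the fourth wall of $E_8$ SYM, and by duality the twenty-sixth, carries a topological order of this family.

\section{Conclusions}
\label{sec:concl}

We have solved the three-sphere matrix model of the quivers \eqref{quiver} for all groups of type $D$ and $E$ and all ranks. The $s$-rule, the degeneracy and the Seiberg duality found for $SU(N)$ in \cite{AGIN} all have exact counterparts, with $N$ replaced by $h$. The solution agrees with the earlier proposals for orthogonal groups and for minimal walls, and it predicts the partition function of every wall of $E_6$, $E_7$ and $E_8$. Combined with the conjecture of \cite{DG}, it also gives predictions for the infrared phases of three-dimensional $\NN=1$ SYM with these groups.

The main missing step is to show that no phase transition separates the $\NN=1$ theory of the wrapped branes from its $\NN=3$ relative. It would also be useful to find the combinations of Wilson loops that flow to simple lines. This would give the complete modular data of the higher exceptional walls, which may include new TQFTs.

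Finally, \eqref{main} hints at an extension to groups that are not simply laced. Keep only those representations in the $E_8$ table whose dimension is divisible by $2$, or by $3$, and divide the dimensions by that number. One obtains the comarks of $F_4$, or of $G_2$. For the second wall of $G_2$ the restricted formula has modulus $\sin\frac\pi8$, the value for the $SO(3)_3$ theory that appears in \cite{DG}. Is there a quiver whose matrix model produces these restricted sums?

\end{document}
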